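\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Stab}{\mathrm{Stab}}

\begin{document}

\title[Congruence subgroups by induction on the level]{Congruence
subgroups of arithmetic groups, by induction on the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detinko, Flannery, and Hulpke showed how to construct a principal
congruence subgroup in an arithmetic group $H\leq \SL(n,\Q)$, $n>2$,
and thereby solve the membership and orbit-stabilizer problems for
$H$. We give a short proof from first principles. It includes the
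congruence subgroup property, which is obtained by raising the level
one prime at a time and counting generators. Neither Mennicke symbols
nor Dirichlet's theorem is used.
\end{abstract}

\maketitle

Let $n\geq 3$, $\Gamma_n=\SL(n,\Z)$, and $\Z_m=\Z/m\Z$. The kernel
$\Gamma_{n,m}$ of the reduction $\varphi_m:\Gamma_n\to\SL(n,\Z_m)$ is
the \emph{principal congruence subgroup} (PCS) of level $m$. A group
$H\leq\SL(n,\Q)$ is \emph{arithmetic} if it is commensurable with
$\Gamma_n$. Detinko, Flannery, and Hulpke~\cite{DFH} proved that a PCS
in such a group can be computed from a finite generating set
\cite[Corollary~1.15 and Section~5]{DFH}. From this they derived
algorithms for membership, subnormality, orbits, and stabilizers. The
result underlying their work is \cite[Proposition~1.12]{DFH}:
\[
\Gamma_{n,m^2}\leq E_{n,m},
\]
where $E_{n,m}$ is generated by the elementary matrices $t_{ij}(m)$,
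$i\neq j$. We reprove this inclusion and the decidability results,
for all $n\geq 3$ and $m\geq 1$.

The proof in \cite{DFH} starts from the generators of $\Gamma_{n,m}$
found by Sury and Venkataramana~\cite{SV}. These depend on the theorem
that $\Gamma_{n,m}$ is the normal closure $N_m$ of $t_{12}(m)$ in
$\Gamma_n$ \cite{BLS,BMS,Mennicke}. A shorter route combines the same
theorem with the inclusion $N_{m^2}\leq E_{n,m}$ of Tits~\cite{Tits};
see Nica~\cite{Nica}. Either way, the difficulty lies in the equality
$\Gamma_{n,m}=N_m$. Its usual proof (see \cite{Morris,Putman}) reduces
to $2\times 2$ matrices, develops Mennicke symbols, and shows that they
are trivial by means of Dirichlet's theorem on primes in arithmetic
progressions. One may instead use presentations of the groups
$\SL(n,\Z_m)$, which calls for symbol calculations over the local rings
$\Z_{p^k}$; see Dennis and Stein~\cite{DS} and
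Steinberg~\cite{Steinberg85}.

Our argument begins with the fact that $N_m$ has $n^2-1$ explicit
generators. Imoto and Kobayashi~\cite{IK} record these as generators of
$\Gamma_{n,m}$, taking $\Gamma_{n,m}=N_m$ as known. We reverse the
order and use the generators to prove the equality. They give Tits's
inclusion in one line. If a prime $p$ divides $m$, they show that
$N_m/N_{mp}$ has only $p^{n^2-1}$ elements, which are distinct modulo
$mp$. If $p$ does not divide $m$, then $N_m/N_{mp}$ is $\SL(n,p)$ by
Steinberg's presentation of that finite group. Induction on $m$
finishes the proof. The statements are all known; what we offer is this
induction. We include a proof of Steinberg's presentation, so the only
number theory needed is the Euclidean algorithm and the existence of a
primitive root modulo $p$.

Section~\ref{PCS} contains the generators and the induction.
Section~\ref{Finite}, which is independent of it, treats $\SL(n,p)$.
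In Section~\ref{Computing} we construct a PCS in $H$ and test
membership, and in Section~\ref{OS} we solve the orbit-stabilizer
problem. These last two sections work directly in $\SL(n,\Q)$, and
need neither a presentation of $\Gamma_n$ nor a classification of
$\Gamma_{n,m}$-orbits. They concern decidability only; for efficient
implementations see \cite{DFH}.

\section{Principal congruence subgroups of $\SL(n,\Z)$}\label{PCS}

\subsection{Preliminaries}

We write $[g,h]=ghg^{-1}h^{-1}$. If $[g,h]$ is central then
$[g^k,h^l]=[g,h]^{kl}$ for all integers $k$, $l$.

Let $e_1,\ldots,e_n$ be the standard column vectors, and put
$f_i=e_i^\top$. For an integer column $v$ and an integer row $w$ such
that $wv=0$, define
\[
\tau(v,w)=1_n+vw\in\Gamma_n .
\]
Thus $t_{ij}(a)=\tau(e_i,af_j)$.

\begin{lemma}\label{Rules}\
\begin{itemize}
\item[{\rm (i)}] $\tau(v,w)\tau(v',w)=\tau(v+v',w)$ and
$\tau(v,w)\tau(v,w')=\tau(v,w+w')$.
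\item[{\rm (ii)}] $g\tau(v,w)g^{-1}=\tau(gv,wg^{-1})$ for
$g\in\GL(n,\Z)$.
\item[{\rm (iii)}] If $w'v=0$ then
$[\tau(v,w),\tau(v',w')]=\tau(v,(wv')w')$.
\end{itemize}
\end{lemma}
\begin{proof}
Multiplying out gives (i) and (ii). For (iii), note that by (ii),
$\tau(v',w')$ conjugates $\tau(v,-w)$ to $\tau(v,-w+(wv')w')$.
\end{proof}

For $k\geq 2$, the Euclidean algorithm shows that $\SL(k,\Z)$ is
generated by the $t_{ij}(1)$, and that it moves any vector in $\Z^k$ to
a non-negative multiple of $e_1$. Apply this to $v$ with $k=n$, and
then to $w$ with $k=n-1$. It follows that $\tau(v,w)$ is conjugate in
$\Gamma_n$ to $t_{12}(d)$, where $d$ is the gcd of the entries of $vw$.
So the normal closure $N_m$ of $t_{12}(m)$ contains every
$\tau(v,mw)$, and
\[
E_{n,m}\leq N_m\leq\Gamma_{n,m},\qquad N_1=\Gamma_n,\qquad
N_aN_b=N_{\gcd(a,b)}.
\]

\subsection{Generators of the normal closure}

For $i\neq j$ let
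\[
s_{ij}(m)=\tau(e_i+e_j,m(f_i-f_j)).
\]

\begin{lemma}[cf.~\cite{IK}]\label{Gens}
$N_m$ is generated by the $n^2-1$ matrices $t_{ij}(m)$, $i\neq j$, and
$s_{3j}(m)$, $j\neq 3$.
\end{lemma}
\begin{proof}
Write $E=E_{n,m}$ and $s_{ij}=s_{ij}(m)=s_{ji}^{-1}$. Let $M\leq N_m$
be generated by $E$ and all the $s_{ij}$. By Lemma~\ref{Rules}~(i),
$\tau(v,mw)\in E$ whenever $v$ and $w$ have disjoint supports.

If $i$, $j$, $3$ are distinct and $v=e_i+e_j+e_3$, then
\[
\tau(v,m(f_i-f_j))=\tau(v,m(f_i-f_3))\,\tau(v,m(f_3-f_j)).
\]
The three terms lie in $s_{ij}E$, $s_{i3}E$, $s_{3j}E$ respectively.
Hence the listed matrices generate $M$. Next, put
$s'=\tau(e_2-e_1,m(f_1+f_2))$ and $w=m(f_1+f_2-f_3)$. In
\[
\tau(e_2+e_3,w)=\tau(e_2-e_1,w)\,\tau(e_1+e_3,w)
\]
the terms lie in $s_{23}E$, $s'E$, $s_{13}E$ respectively. Hence
$s'\in M$.

Now conjugate the listed matrices by $t_{12}(\pm 1)$. In
Lemma~\ref{Rules}~(ii) this replaces $e_2$ by $e_2\pm e_1$ and $f_1$ by
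$f_1\mp f_2$. So $t_{21}(m)$ goes to $s_{12}$ or $s'$, every other
$t_{ij}(m)$ stays in $E$, and each $s_{3j}$ stays in $s_{3j}E$. Thus
$t_{12}(1)$ normalizes $M$. So do the permutation matrices, by the
definition of $M$. Therefore $M\unlhd\Gamma_n$, and $M=N_m$.
\end{proof}

\begin{corollary}[\cite{Tits}]\label{Square}
$N_{m^2}\leq E_{n,m}$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{Gens} at level $m^2$. For $k\neq i,j$,
Lemma~\ref{Rules}~(iii) gives
\[
s_{ij}(m^2)=[\tau(e_i+e_j,mf_k),\,\tau(e_k,m(f_i-f_j))]\in E_{n,m}.
\qedhere
\]
\end{proof}

The last commutator identity is also the one used in \cite{Nica}.

\subsection{Raising the level}

Let $p$ be a prime. We aim to show that $N_m\cap\Gamma_{n,mp}=N_{mp}$.
When $p\nmid m$ we use the following, proved in Section~\ref{Finite}.

\begin{proposition}[Steinberg \cite{Steinberg62}]\label{St}
Let $X$ be a group generated by elements $x_{ij}(r)$, where
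$1\leq i,j\leq n$, $i\neq j$, and $r\in\Z_p$, such that
\begin{align*}
x_{ij}(r)x_{ij}(s)&=x_{ij}(r+s),\\
[x_{ij}(r),x_{jk}(s)]&=x_{ik}(rs) &&\text{if } i\neq k,\\
[x_{ij}(r),x_{kl}(s)]&=1 &&\text{if } i\neq l \text{ and } j\neq k.
\end{align*}
If $\pi:X\to\SL(n,p)$ is a homomorphism with
$\pi(x_{ij}(r))=t_{ij}(r)$ for all $i$, $j$, $r$, then $\pi$ is
injective.
\end{proposition}

\begin{lemma}\label{New}
If $p\nmid m$ then $N_m\cap\Gamma_{n,mp}=N_{mp}$.
\end{lemma}
\begin{proof}
Choose $a\in m\Z$ with $a\equiv 1\pmod p$, and let $x_{ij}(r)$ be the
image of $t_{ij}(ar)$ in $X=N_m/N_{mp}$. This depends only on $r$
modulo $p$. The relations of Proposition~\ref{St} hold because
$a^2\equiv a\pmod{mp}$. By Corollary~\ref{Square},
$N_m=N_{m^2}N_{mp}=E_{n,m}N_{mp}$; and $t_{ij}(m)$ has image
$x_{ij}(m)$. So the $x_{ij}(r)$ generate $X$. Hence reduction modulo
$p$ is injective on $X$.
\end{proof}

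When $p\mid m$, everything depends on a single commutator.

\begin{lemma}\label{Opposite}
Suppose that $p\mid m$, and that $p$ is odd or $m$ is a power of $2$.
Then $x=t_{12}(m)$ and $y=t_{21}(m)$ commute modulo $N_{mp}$.
\end{lemma}
\begin{proof}
We claim that if $mp\mid ab$ then $c=[t_{12}(a),t_{21}(b)]$ is central
in $\Gamma_n/N_{mp}$. Indeed $c\equiv 1_n\pmod{ab}$, $ce_n=e_n$, and
$f_nc=f_n$. So for $i<n$ both
\[
[c,t_{in}(1)]=\tau(ce_i-e_i,f_n)\quad\text{and}\quad
[c,t_{ni}(1)]=\tau(e_n,f_ic^{-1}-f_i)
\]
lie in $N_{mp}$. Since the $t_{in}(1)$ and $t_{ni}(1)$ generate
$\Gamma_n$, the claim follows. We now calculate modulo $N_{mp}$, where
$x^p=y^p=1$.

Let $p$ be odd. Then $[x,y]$ is central, so $[x,y]^p=[x^p,y]=1$. The
element of $\Gamma_n$ that swaps $e_1$, $e_2$, negates $e_3$, and fixes
the other $e_i$, conjugates $[x,y]$ to $[y,x]$. Hence also $[x,y]^2=1$,
and $[x,y]=1$.

Let $p=2$ and $4\mid m$, and put $z=t_{12}(m/2)$. Then $[z,y]$ is
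central, so $[x,y]=[z^2,y]=[z,y^2]=1$.

Finally, if $m=2$ then $(xy^{-1})^2=s_{12}(4)$ as matrices. So
$x^2=y^2=(xy)^2=1$ modulo $N_4$, and again $x$ and $y$ commute.
\end{proof}

\begin{lemma}\label{Old}
For $m$ and $p$ as in Lemma~{\rm\ref{Opposite}},
$N_m\cap\Gamma_{n,mp}=N_{mp}$.
\end{lemma}
\begin{proof}
Apart from $t_{21}(m)$, each generator $\tau(v,mw)$ in Lemma~\ref{Gens}
has $we_1=0$ or $f_2v=0$. By Lemma~\ref{Rules}~(iii), its commutator
with $t_{12}(m)$ lies in $N_{m^2}\leq N_{mp}$. Together with
Lemma~\ref{Opposite}, this shows that $t_{12}(m)$ is central in
$N_m/N_{mp}$. Its $\Gamma_n$-conjugates are then central too, so
$N_m/N_{mp}$ is abelian.

Write the generators as $g_k=1_n+my_k$, $1\leq k\leq n^2-1$. Since
$g_k^p\in N_{mp}$, every coset of $N_{mp}$ in $N_m$ contains a product
$g=\prod_k g_k^{a_k}$ with $0\leq a_k<p$. Since $mp\mid m^2$,
\[
g\equiv 1_n+m\sum_k a_ky_k\pmod{mp}.
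\]
The $y_k$ are the matrices $e_if_j$ and $(e_3+e_j)(f_3-f_j)$. These are
linearly independent modulo $p$, as one sees by looking first at the
diagonal. So $g\in\Gamma_{n,mp}$ only if every $a_k$ is zero.
\end{proof}

\begin{theorem}\label{Main}
For all $n\geq 3$ and $m\geq 1$, we have $\Gamma_{n,m}=N_m$.
Consequently $\Gamma_{n,m}$ is generated by the matrices in
Lemma~{\rm\ref{Gens}}, and $\Gamma_{n,m^2}\leq E_{n,m}$.
\end{theorem}
\begin{proof}
The equality holds at level $1$. Write a level greater than $1$ as
$mp$, where $p$ is its largest prime divisor. By induction
$\Gamma_{n,mp}\leq\Gamma_{n,m}=N_m$, so $\Gamma_{n,mp}=N_{mp}$ by
Lemma~\ref{New} or Lemma~\ref{Old}. The final inclusion is
Corollary~\ref{Square}.
\end{proof}

\section{Elementary relations over $\Z_p$}\label{Finite}

This section proves Proposition~\ref{St}. The calculations in degree
$2$ are Steinberg's, as presented in \cite[\S 9]{Milnor}. The passage
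to degree $n$ is Tavgen's rank reduction, in the form given in
\cite{SSV}.

Put $X_{ij}=\{x_{ij}(r): r\in\Z_p\}$ and
$L_{ij}=\langle X_{ij},X_{ji}\rangle$. For $k,l\notin\{i,j\}$, the
relations show that
\begin{equation}\label{Blocks}
L_{ij}\text{ centralizes }X_{kl},\text{ and normalizes }
X_{ik}X_{jk}\text{ and }X_{ki}X_{kj}.
\end{equation}
The last two sets are abelian groups on which $\pi$ is injective.

\begin{lemma}\label{Monomial}
Let $g\in L_{ij}$, where $\pi(g)$ is monomial. If $\pi(g)$ conjugates
$t_{kl}(r)$ to $t_{k'l'}(r')$, then $g$ conjugates $x_{kl}(r)$ to
$x_{k'l'}(r')$. In particular, $L_{ij}\cap\ker\pi$ is central in $X$.
\end{lemma}
\begin{proof}
Unless $\{k,l\}=\{i,j\}$, this follows from \eqref{Blocks}. In that
case choose $q\neq i,j$ and conjugate
$x_{kl}(r)=[x_{kq}(r),x_{ql}(1)]$.
\end{proof}

\subsection{Degree $2$}

\begin{lemma}\label{RankOne}
$\pi$ is injective on each $L_{ij}$.
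\end{lemma}
\begin{proof}
By symmetry take $L=L_{12}$. Write $x(r)=x_{12}(r)$ and
$y(r)=x_{21}(r)$, and for $u\in\Z_p^*$ put
\[
\sigma(u)=x(u)y(-1/u)x(u),\qquad h(u)=\sigma(u)\sigma(-1).
\]
Then $\sigma(-u)=\sigma(u)^{-1}$. The images of $\sigma(u)$, $h(u)$ in
$\SL(2,p)$ are
$\left(\begin{smallmatrix}0&u\\-1/u&0\end{smallmatrix}\right)$,
$\mathrm{diag}(u,1/u)$. By Lemma~\ref{Monomial}, conjugation by
$\sigma(u)^{\pm1}$ interchanges $y(r)$ and $x(-u^2r)$. In particular,
conjugating $\sigma(-1)$ by itself gives $\sigma(-1)=y(1)x(-1)y(1)$. So
if $u,v\in\Z_p^*$ and $u+v=1$ then
\begin{align*}
\sigma(u)\sigma(-1)\sigma(v)
&=x(-u^2)\,\sigma(u)\,x(-1)\,\sigma(v)\,x(-v^2)\\
&=x(uv)\,y(-1/u)\,y(-1/v)\,x(uv)=\sigma(uv);
\end{align*}
that is, $h(u)h(v)=h(uv)$.

We deduce that $h$ is a homomorphism. Let $\gamma$ generate $\Z_p^*$,
and take $d\in L_{13}$ with
$\pi(d)=\mathrm{diag}(\gamma,1,\gamma^{-1},1,\ldots,1)$. By
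Lemma~\ref{Monomial}, $d\sigma(u)d^{-1}=\sigma(\gamma u)$, and the
elements $z=[d,h(\gamma)]$ and $h(\gamma^l)h(\gamma)^{-l}$ of
$L\cap\ker\pi$ are central. Hence, for all integers $k$, $l$,
\[
h(\gamma^{k+l})h(\gamma^k)^{-1}h(\gamma^l)^{-1}
=[d^k,h(\gamma^l)]=z^{kl}.
\]
Thus $z^{p-1}=1$, and $z^{kl}=1$ whenever $\gamma^k+\gamma^l=1$.
Suppose that a prime $\ell$ divides the order of $z$. Then
$\ell\mid p-1$, and for each of the $p-2$ elements $u\neq 0,1$ of
$\Z_p$, either $u$ or $1-u$ is an $\ell$th power. This is impossible,
as there are at most $(p-3)/2$ such powers other than $0$ and $1$. So
$z=1$, as required.

Now $B=h(\Z_p^*)X_{12}$ is a group of order at most $p(p-1)$. Put
$\sigma=\sigma(1)$. We have $\sigma^{-2}=h(-1)\in B$, and for
$r\neq 0$,
\[
\sigma x(r)\sigma^{-1}=y(-r)=x(-1/r)\,h(1/r)\,\sigma\,x(-1/r).
\]
So the finite set $B\cup B\sigma X_{12}$ is closed under right
multiplication by $\sigma^{-1}$ and by $X_{12}$, which together
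generate $L$. Therefore $|L|\leq p(p-1)(p+1)=|\SL(2,p)|=|\pi(L)|$.
\end{proof}

\subsection{Degree $n$}

\begin{proof}[Proof of Proposition~{\rm\ref{St}}]
Let $U^+$, $U^-$ be generated by the $X_{kl}$ with $k<l$, $k>l$
respectively. The abelian group $X_{1l}\cdots X_{l-1,l}$ is normalized
by the corresponding groups with smaller $l$. So
$|U^+|\leq p^{n(n-1)/2}$, and $\pi$ is injective on $U^+$; likewise on
$U^-$.

Write $L_i=L_{i,i+1}$, and let $D_i$ consist of the elements of $L_i$
with diagonal image. By Lemma~\ref{Monomial}, $D_i$ normalizes every
$X_{kl}$; hence $[D_i,D_j]\leq L_j\cap\ker\pi=1$. Thus
$D=D_1\cdots D_{n-1}$ is a group of order at most $(p-1)^{n-1}$, on
which $\pi$ is injective.

We claim that $Y=DU^+U^-U^+$ is all of $X$. Fix $i$, and put
$X^+=X_{i,i+1}$, $X^-=X_{i+1,i}$. Then $U^\pm=X^\pm V^\pm$, where
$V^\pm$ is generated by the other $X_{kl}$ in $U^\pm$, and is
normalized by $L_i$ according to \eqref{Blocks}. Also
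$L_i=D_iX^+X^-X^+$. Indeed, by Lemma~\ref{RankOne} this can be checked
in $\SL(2,p)$, where right multiplication by $X^+$ makes the $(2,2)$
entry of a matrix non-zero, and a matrix with that property lies in
$D_iX^+X^-$. Therefore
\[
Y=DX^+X^-X^+V^+V^-V^+=DL_iV^+V^-V^+=L_iDV^+V^-V^+ ,
\]
and $L_iY=Y$. The $L_i$ generate $X$, so the claim holds.

Each element of $\ker\pi$ is therefore conjugate to some $duv$ with
$d\in D$, $u\in U^+$, $v\in U^-$. As $\pi(du)=\pi(v)^{-1}$ is both upper
triangular and lower unitriangular, $\pi(d)=\pi(u)=\pi(v)=1_n$. Hence
$d=u=v=1$.
\end{proof}

\section{Computing with arithmetic groups in $\SL(n,\Q)$}
\label{Computing}

From now on $H\leq\SL(n,\Q)$ is arithmetic, and is given by a finite
generating set $S$.

\subsection{Decidability}

The next procedure finds a PCS in $H$.

\medskip

${\tt LevelPCS}(S)$

\smallskip

Input: a finite generating set $S$ of $H$.

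Output: $m\geq 1$ such that $\Gamma_{n,m}\leq H$.

\begin{enumerate}
\item Evaluate the words over $S\cup S^{-1}$ in order of length, until
for every $i\neq j$ some $t_{ij}(a_{ij})$ with $a_{ij}$ a positive
integer has appeared.
\item Return $l^2$, where $l$ is the least common multiple of the
$a_{ij}$.
\end{enumerate}

\medskip

\begin{theorem}\label{Decide}
Given $S$, one can construct a PCS in $H$, indeed the unique maximal
one. Membership of $g\in\SL(n,\Q)$ in $H$ is decidable.
\end{theorem}
\begin{proof}
Step (1) stops, since the finite index subgroup $H\cap\Gamma_n$ of
$\Gamma_n$ contains a positive power of each $t_{ij}(1)$. Then
$\Gamma_{n,l^2}\leq E_{n,l}\leq H$ by Theorem~\ref{Main}.

Put $m=l^2$ and $\Delta=\Gamma_{n,m}$. Membership in $\Delta$ is
decided by inspecting entries, and $|H:\Delta|$ is finite. So we can
list the orbit of the coset $\Delta$ under left multiplication by $S$,
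obtaining
\begin{equation}\label{Cosets}
H=h_1\Delta\cup\cdots\cup h_k\Delta .
\end{equation}
Then $g\in H$ exactly when $h_i^{-1}g\in\Delta$ for some $i$.

By Theorem~\ref{Main}, $\Gamma_{n,a}\Gamma_{n,b}=\Gamma_{n,\gcd(a,b)}$.
Hence $H$ has a unique maximal PCS. Its level is the least divisor $r$
of $m$ for which the $n^2-1$ generators of $\Gamma_{n,r}$ lie in $H$.
\end{proof}

Any matrix known to lie in $H$ can be written as a word over
$S\cup S^{-1}$, by listing words until it appears.

\begin{remark}
Suppose that $H\leq\Gamma_n$ and that the action of $\Gamma_n$ on the
cosets of $H$ is available, as it is after the coset enumeration used
in \cite{DFH}. By Theorem~\ref{Main}, $\Gamma_{n,r}\leq H$ if and only
if $t_{12}(r)$ acts trivially. So the maximal PCS has level equal to
the order of the permutation induced by $t_{12}(1)$.
\end{remark}

\subsection{Subnormal structure}

Let $H\leq\Gamma_n$ and $m={\tt LevelPCS}(S)$. The subgroups of
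$\Gamma_n$ that contain $\Gamma_{n,m}$ correspond to the subgroups of
the finite group $\varphi_m(\Gamma_n)$. This correspondence preserves
indices, intersections, normalizers, normal closures, and subnormal
series. Hence the index, normalizer, and normal closure of $H$ are
computable, and we can decide whether $H$ is normal or subnormal, and
find its defect. Generators of a preimage are obtained by lifting
generators and adjoining those of $\Gamma_{n,m}$.

\section{The orbit-stabilizer problem}\label{OS}

As in \cite{DFH}, we solve the problem for a PCS and then pass to $H$;
cf.~\cite{Dixon}.

\begin{theorem}
Given $S$ and $u,v\in\Q^n$, one can decide whether $hu=v$ for some
$h\in H$, find such an $h$ if there is one, and compute a finite
generating set of $\Stab_H(u)$. The output can be given as words over
$S\cup S^{-1}$.
\end{theorem}
\begin{proof}
We may assume that $u,v\neq 0$. Take $\Delta=\Gamma_{n,m}$ as in
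\eqref{Cosets}. The Euclidean algorithm gives $a,b\in\Gamma_n$ and
positive rationals $\lambda$, $\mu$ such that $u=\lambda ae_1$ and
$v=\mu be_1$. Then
\[
P:=\Stab_{\Gamma_n}(u)
=a\,\langle t_{ij}(1): i\neq j,\ j\neq 1\rangle\, a^{-1}.
\]
List the finite group $\varphi_m(P)$, recording a preimage in $P$ of
each element. Schreier's lemma yields generators of
$P\cap\Delta=\Stab_\Delta(u)$. If $\lambda\neq\mu$ then
$v\notin\Gamma_nu$. Otherwise the elements of $\Gamma_n$ sending $u$ to
$v$ form the coset $ba^{-1}P$. This meets $\Delta$ if and only if
$\varphi_m(ab^{-1})\in\varphi_m(P)$; in that case the recorded preimage
$g$ gives $ba^{-1}g\in\Delta$. So the problem is solved for $\Delta$.

By \eqref{Cosets}, $v\in Hu$ if and only if $\delta u=h_i^{-1}v$ for
some $i$ and some $\delta\in\Delta$, and then $h=h_i\delta$ will do.
Finally, for each $i$ such that $h_i^{-1}u\in\Delta u$, find
$\delta_i\in\Delta$ with $\delta_iu=h_i^{-1}u$. The $h_i\delta_i$
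represent all left cosets of $\Stab_\Delta(u)$ in $\Stab_H(u)$.
Together with the generators of $\Stab_\Delta(u)$, they generate
$\Stab_H(u)$.
\end{proof}

\end{document}
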